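\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[top=2.5cm,bottom=2.7cm,left=2.8cm,right=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ho}{\mathrm H}
\newcommand{\ssc}{\mathrm{sc}}
\newcommand{\di}{\Diamond}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\GL}{GL}
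\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title[The power operation via cocycles in tori]
{The power operation in Galois cohomology\\ via cocycles in tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borovoi and Reichstein showed that, when $K$ is $\R$ or a number field, the
Galois cohomology sets $\Ho^1(K,G)$ of connected reductive groups carry a
unique functorial power operation extending the usual one for tori. We give a
direct proof: represent a class by a cocycle with values in a torus, and raise
these values to the $n$-th power. That the result is well defined follows from
the Hasse principle for simply connected groups and a one-line identity at the
real places. Abelian Galois cohomology is not used. We also give a short
example, built from two symbol algebras, of a field over which no such
operation exists.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

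Let $K$ be a field and let $G$ be a reductive $K$-group; all our reductive
groups are connected. If $G$ is a torus, then cocycles can be multiplied, and
$\Ho^1(K,G)$ is an abelian group. For general $G$ it is just a pointed set.
Over $\R$, or over a number field with a real place, the group law does not
extend functorially from tori to all reductive groups \cite{Bo24}. Borovoi and
Reichstein asked whether at least the power maps extend.

\begin{question}[{\cite[Question 1.1]{BR}}]\label{q:main}
Given $K$, can one define maps
\[
\Ho^1(L,G)\times\Z\to\Ho^1(L,G),\qquad(\xi,n)\mapsto\xi^{\di n},
\]
for all finite separable extensions $L/K$ and all reductive $L$-groups $G$, so
that the following hold?
\begin{enumerate}
\item[\rm(i)] If $G$ is a torus, then $\xi^{\di n}=\xi^n$.
\item[\rm(ii)] $(\xi^{\di m})^{\di n}=\xi^{\di mn}$ for all integers $m$ and $n$.
\item[\rm(iii)] $\varphi_*(\xi^{\di n})=\varphi_*(\xi)^{\di n}$ for each
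homomorphism $\varphi\colon G\to G'$ of reductive $L$-groups.
\item[\rm(iv)] $\iota_*(\xi^{\di n})=\iota_*(\xi)^{\di n}$ for each finite
separable extension $\iota\colon L\hookrightarrow L'$.
\end{enumerate}
\end{question}

Such a family of maps is called a \emph{power operation} over $K$. The purpose
of this paper is to give a short proof of their main theorem.

\begin{theorem}[{\cite[Theorem 1.2 and Proposition 6.9]{BR}}]\label{t:main}
Let $K$ be $\R$ or a number field. Then there is exactly one power operation
over $K$. Moreover, for fixed $L$ and $n$, the maps $\xi\mapsto\xi^{\di n}$ are
determined by {\rm(i)} and {\rm(iii)} alone.
\end{theorem}

The construction in \cite{BR} goes through the abelian cohomology group
$\Ho^1_{\rm ab}(K,G)$, defined as the hypercohomology of a crossed module. It
rests on Borovoi's theorem that, over a number field, $\Ho^1(K,G)$ is a fiber
product of $\Ho^1_{\rm ab}(K,G)$ and $\prod_{v|\infty}\Ho^1(K_v,G)$; see
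\cite[Theorem 5.11]{Bo98}, and \cite{BK} for a recent treatment. Uniqueness is
deduced from a second result of that theory, \cite[Theorem 5.10]{Bo98}.

We work with ordinary cocycles instead. Call a cocycle $a$ of $G$ \emph{toral}
if its values lie in a $K$-subtorus of $G$. Then the pointwise power $a^n$ is
again a toral cocycle, and we would like to put $[a]^{\di n}=[a^n]$. The next
two propositions allow this, and Theorem \ref{t:main} follows from them at once.

\begin{proposition}\label{p:powers}
Let $G$ be a reductive group over $\R$ or over a number field. If two toral
cocycles $a$ and $b$ are cohomologous in $G$, then so are $a^n$ and $b^n$ for
every $n\in\Z$.
\end{proposition}

\begin{proposition}\label{p:toral}
Let $G$ be a reductive group over $\R$ or over a number field. Then every
cocycle of $G$ is cohomologous to a toral one.
\end{proposition}

The main new point is a direct proof of Proposition \ref{p:powers}, which
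replaces both abelian cohomology and the fiber product theorem. We lift $a$ and
$b$, modulo the center, to cochains in the simply connected group $G^\ssc$. The
$n$-th powers of the lifts have the same coboundary, so they differ by a cocycle
of an inner form of $G^\ssc$. Identity \eqref{e:key} shows that the class of
this cocycle is trivial at the real places, and the Hasse principle concludes
the argument.

Proposition \ref{p:toral} is known: see \cite[Lemma 10.2]{Ko} for $\R$ and
\cite[Theorem 5.10]{Bo98} for number fields. Since it carries part of the
difficulty, we prove it as well. Our proof uses the method of Kneser and Harder
and is close to that of Kaletha \cite[Appendix A]{Ka}, except that a density
argument takes the place of the theory of fundamental tori at the real places.
The formula $[a]^{\di n}=[a^n]$ appears in \cite[Section 6]{BR} as a
consequence of the construction given there, and the deduction of uniqueness
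from it is due to Borovoi and Reichstein.

The arithmetic results that we quote are Facts \ref{f:HP}, \ref{f:aniso} and
\ref{f:tori}: the Hasse principle for simply connected groups, the existence of
anisotropic maximal tori over $p$-adic fields, and standard properties of the
cohomology of tori. They are textbook results, and the proof in \cite{BR} also
depends on them, through \cite{Bo98}.

Over a general field, the answer to Question \ref{q:main} is negative
\cite[Theorem 1.3]{BR}. This is derived in \cite{BR}, with $n=2$, from an
example of Gille involving ${\sf E}_8$, Bruhat--Tits theory and the Rost
invariant. We show that central simple algebras suffice, and that they rule out
every exponent other than $0$ and $1$.

\begin{theorem}\label{t:nonex}
Let $K=\C(s_1,t_1,s_2,t_2)$ be the field of rational functions in four
variables, and let $n\ne0,1$ be an integer. Then no family of maps
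$\di n\colon\Ho^1(K,G)\to\Ho^1(K,G)$, indexed by the reductive $K$-groups $G$,
satisfies {\rm(i)} and {\rm(iii)}.
\end{theorem}

The paper is organized as follows. In Section \ref{s:cochains} we state the
Hasse principle in terms of cochains, and in Section \ref{s:real} we treat the
field $\R$. Propositions \ref{p:powers} and \ref{p:toral} for number fields are
proved in Sections \ref{s:powers} and \ref{s:toral}. We deduce Theorem
\ref{t:main} in Section \ref{s:construction}. Section \ref{s:example}, which is
independent of the others, contains the proof of Theorem \ref{t:nonex}.

\subsection*{Notation}
From now on all fields have characteristic $0$. We write
$\Gamma=\Gal(\ov K/K)$. For each place $v$ of a number field $K$ we fix an
embedding $\ov K\hookrightarrow\ov{K_v}$, and we denote by $\loc_v$ the
resulting restriction of cochains from $K$ to $K_v$.

For a reductive $K$-group $G$, let $G^\ssc$ be the simply connected cover of
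its derived group, and let $\rho\colon G^\ssc\to G$ be the natural map. Let $Z$
and $Z^\ssc$ be the centers of $G$ and $G^\ssc$. Then $Z^\ssc=\rho^{-1}(Z)$ is
finite, and $G(\ov K)=\rho(G^\ssc(\ov K))\cdot Z(\ov K)$. Every $K$-subtorus of
$G$ lies in a maximal torus defined over $K$, and every maximal torus contains
$Z$. The maximal $K$-tori of $G$ and of $G^\ssc$ correspond to each other by
$T^\ssc=\rho^{-1}(T)$ and $T=\rho(T^\ssc)\cdot Z$.

\section{Cochains with central coboundary}\label{s:cochains}

In this section we fix our conventions on cochains and put the Hasse principle
in the form in which we shall use it.

Let $H$ be a reductive $K$-group. A \emph{cochain} of $H$ is a locally constant
map $x\colon\Gamma\to H(\ov K)$, $\sigma\mapsto x_\sigma$, with $x_1=1$.
Products and powers of cochains are taken pointwise. For $g\in H(\ov K)$ we put
\[
(\partial x)_{\sigma,\tau}=x_\sigma\cdot{}^\sigma x_\tau\cdot x_{\sigma\tau}^{-1},
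\qquad
(x*g)_\sigma=g^{-1}\cdot x_\sigma\cdot{}^\sigma g .
\]
The second formula defines a right action of $H(\ov K)$, and we write $x\sim y$
if $x$ and $y$ lie in the same orbit. The cocycles are the cochains with
$\partial x=1$, and their orbits form $\Ho^1(K,H)$. We shall use two rules,
both immediate from the formulas.
\begin{itemize}
\item We have $\partial(x*g)=g^{-1}(\partial x)g$. Thus if $\partial x$ is
central and $y\sim x$, then $\partial y=\partial x$.
\item We have $\partial(xy)=\partial x\cdot\partial y$ if $y$ is central, or if
$x$ and $y$ take values in the same $K$-subtorus.
\end{itemize}

Cochains with central coboundary arise as follows. A cocycle $c$ of a reductive
group $G$ takes finitely many values. Factoring each of them, we can write
\begin{equation}\label{e:lift}
c=\rho(x)\,z,\quad\text{where $x$ is a cochain of $G^\ssc$ and $z$ is a
cochain with values in $Z$.}
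\end{equation}
Since $\rho(\partial x)\cdot\partial z=\partial c=1$, the values of
$\partial x$ lie in $\rho^{-1}(Z)=Z^\ssc$. Note also that, for any such $x$ and
$z$,
\begin{equation}\label{e:push}
\bigl(\rho(x)\,z\bigr)*\rho(h)=\rho(x*h)\,z\qquad\text{for all }h\in G^\ssc(\ov K).
\end{equation}

\begin{fact}[{Kneser, Harder, Chernousov; see \cite[Theorem 6.6]{PR}}]\label{f:HP}
Let $H$ be a simply connected semisimple group over a number field $K$. A class
in $\Ho^1(K,H)$ that is trivial at all real places is trivial.
\end{fact}

\begin{lemma}\label{l:HP}
Let $H$ and $K$ be as in Fact \ref{f:HP}, and let $x,y$ be cochains of $H$ with
the same central coboundary. If $\loc_vx\sim\loc_vy$ for all real places $v$,
then $x\sim y$.
\end{lemma}

\begin{proof}
This is the usual twisting argument \cite[I.5.3]{Se}. Put
$u=\partial x=\partial y$. Since $u$ is central, the formula
$\sigma\bullet g=x_\sigma\,{}^\sigma g\,x_\sigma^{-1}$ defines the Galois action
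of an inner form $H'$ of $H$, which is again simply connected. The cochain
$e=yx^{-1}$ is a cocycle of $H'$, because
\[
e_\sigma\,(\sigma\bullet e_\tau)
=(y_\sigma\,{}^\sigma y_\tau)(x_\sigma\,{}^\sigma x_\tau)^{-1}
=(u_{\sigma,\tau}\,y_{\sigma\tau})(u_{\sigma,\tau}\,x_{\sigma\tau})^{-1}
=e_{\sigma\tau}.
\]
The equality $y=x*g$ says precisely that $e_\sigma=g^{-1}(\sigma\bullet g)$ for
all $\sigma$. So $x\sim y$ if and only if $[e]\in\Ho^1(K,H')$ is trivial, and
likewise over each $K_v$. Now apply Fact \ref{f:HP} to $H'$.
\end{proof}

\section{Cochains over the real numbers}\label{s:real}

In this section $H$ is a reductive $\R$-group. We identify a cochain of $H$
with its value $x\in H(\C)$ at complex conjugation. Then $x*g=g^{-1}x\ov g$,
and the only value of $\partial x$ that can differ from $1$ is $x\ov x$.

\begin{lemma}\label{l:real}
Let $x\in H(\C)$ be such that $u=x\ov x$ is central.
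\begin{enumerate}
\item[\rm(a)] If $x\sim y$, then $x^n\sim y^n$ for all $n\in\Z$.
\item[\rm(b)] There are a maximal $\R$-torus $T\subseteq H$ and an element
$t\in T(\C)$ with $x\sim t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $n=2k+r$ with $r\in\{0,1\}$. Since $\ov x=x^{-1}u$, we have
\begin{equation}\label{e:key}
x^n*x^k=x^{-k}\,x^n\,(x^{-1}u)^k=u^kx^r .
\end{equation}
Since $y\ov y=u$, we also have $y^n*y^k=u^ky^r$. Now $x^r\sim y^r$, trivially
if $r=0$ and by assumption if $r=1$. As $u^k$ is central, we obtain
$x^n\sim u^kx^r\sim u^ky^r\sim y^n$.

(b) The pairs $(g,\ov g)$ with $g\in H(\C)$ are the real points of the connected
group $R_{\C/\R}H_\C$, so they are Zariski dense in $H_\C\times H_\C$
\cite[Corollary 18.3]{Borel}. The morphism $(g,g')\mapsto g^{-1}xg'$ is
surjective. Hence the elements $x*g$ are Zariski dense in $H_\C$, and one of
them, say $t$, is regular semisimple. Let $T$ be the unique maximal torus of
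$H_\C$ containing $t$. Then $\ov t=t^{-1}u\in T(\C)$, so $t$ also lies in the
complex conjugate torus $\ov T$. Therefore $\ov T=T$, and $T$ is defined over
$\R$.
\end{proof}

The case $u=1$ of the lemma gives Propositions \ref{p:powers} and
\ref{p:toral} for $K=\R$.

\begin{remark}
Elements $x$ with $x\ov x$ central are familiar from the theory of strong real
forms \cite{ABV}. The idea of using a regular semisimple element to move a
cocycle into a torus goes back at least to Steinberg \cite[Section 11]{St}.
\end{remark}

\section{Powers of toral cocycles}\label{s:powers}

In this section $K$ is a number field.

\begin{proof}[Proof of Proposition \ref{p:powers}]
Let $a$ and $b$ take values in maximal $K$-tori $T$ and $S$ of $G$, and let
$b=a*g$. Write $g=\rho(h)s$ with $h\in G^\ssc(\ov K)$ and $s\in Z(\ov K)$. The
cocycle $b*s^{-1}$ still takes values in $S$, and its $n$-th power is
$b^n*s^{-n}\sim b^n$. Replacing $b$ by it, we may assume that $b=a*\rho(h)$.

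Write $a=\rho(x)z$ as in \eqref{e:lift}, and put $y=x*h$. Then $b=\rho(y)z$ by
\eqref{e:push}, and $x$ and $y$ have the same central coboundary $u$. Since $Z$
lies in both $T$ and $S$, the cochain $x$ takes values in the torus $T^\ssc$,
and $y$ takes values in the torus $S^\ssc$. Consequently
\[
\partial(x^n)=u^n=\partial(y^n).
\]
At each real place $v$ we have $\loc_vx\sim\loc_vy$, and so
$\loc_v(x^n)\sim\loc_v(y^n)$ by Lemma \ref{l:real}(a). By Lemma \ref{l:HP} it
follows that $x^n\sim y^n$. Using \eqref{e:push} again, we conclude that
\[
a^n=\rho(x^n)\,z^n\ \sim\ \rho(y^n)\,z^n=b^n. \qedhere
\]
\end{proof}

\section{Moving a cocycle into a torus}\label{s:toral}

In this section we prove Proposition \ref{p:toral} for a number field $K$. We
need two classical facts and a well-known approximation lemma.

\begin{fact}[{\cite[Theorem 6.21]{PR}}]\label{f:aniso}
A semisimple group over a $p$-adic field has an anisotropic maximal torus.
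\end{fact}

\begin{fact}\label{f:tori}
Let $T$ be a torus over a number field $K$.
\begin{enumerate}
\item[\rm(a)] If $T$ is anisotropic over $K_v$ for a finite place $v$, then
$\Ho^2(K_v,T)=1$ {\rm(local duality, \cite[II.5.8, Theorem 6]{Se})}.
\item[\rm(b)] If there is such a place, then the map
$\Ho^2(K,T)\to\prod_{w}\Ho^2(K_w,T)$, with $w$ running over all places, is
injective {\rm\cite[Proposition 6.12]{PR}}.
\item[\rm(c)] The map $\Ho^1(K,T)\to\prod_{v\ \mathrm{real}}\Ho^1(K_v,T)$ is
surjective {\rm\cite[Proposition 6.17]{PR}}.
\end{enumerate}
\end{fact}

\begin{lemma}[{cf.\ \cite[Section 7.1]{PR}}]\label{l:approx}
Let $H$ be a semisimple $K$-group. For each $v$ in a finite non-empty set of
places, let $T_v$ be a maximal torus of $H_{K_v}$. Then $H$ has a maximal
$K$-torus that is $H(K_v)$-conjugate to $T_v$ for each of these $v$.
\end{lemma}

\begin{proof}
Let $U_v\subseteq\Lie(H)\otimes_KK_v$ be the set of $H(K_v)$-conjugates of the
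regular elements of $\Lie(T_v)$. It is non-empty. It is open by the implicit
function theorem, since $\Lie(H_{K_v})=\Lie(T_v)+[\Lie(H_{K_v}),X]$ for every
regular $X\in\Lie(T_v)$. By weak approximation in the vector space $\Lie(H)$,
some element of $\Lie(H)$ lies in all the sets $U_v$. Its connected centralizer
is the required torus.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:toral}]
Write the given cocycle as $c=\rho(x)z$, as in \eqref{e:lift}. It is enough to
find a cochain $t\sim x$ with values in a maximal $K$-torus $T^\ssc$ of
$G^\ssc$. Indeed, by \eqref{e:push} we then have $c\sim\rho(t)z$, and the
latter takes values in the torus $\rho(T^\ssc)\cdot Z$.

\smallskip
\emph{Step 1: choosing the torus.}
The map $u=\partial x$ is a $2$-cocycle with values in the finite Galois module
$Z^\ssc(\ov K)$; see \cite[I.5.7]{Se}. It is inflated from a finite Galois
extension of $K$. At a finite place $v$ unramified in this extension,
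$\loc_vu$ is inflated from the group $\widehat\Z$, whose $\Ho^2$ with finite
coefficients vanishes. Thus there is a finite non-empty set $\Sigma$ of finite
places such that $[\loc_vu]=1$ in $\Ho^2(K_v,Z^\ssc)$ for all finite
$v\notin\Sigma$.

Apply Lemma \ref{l:approx} to the tori given by Fact \ref{f:aniso} for
$v\in\Sigma$, and by Lemma \ref{l:real}(b) for the cochains $\loc_vx$ with $v$
real. Since $g\in G^\ssc(K_v)$ acts on cochains over $K_v$ by conjugation, we
obtain a maximal $K$-torus $T^\ssc\subseteq G^\ssc$ such that
\begin{itemize}
\item $T^\ssc$ is anisotropic over $K_v$ for each $v\in\Sigma$;
\item for each real $v$, we have $\loc_vx\sim t^{(v)}$ for some cochain
$t^{(v)}$ of $T^\ssc_{K_v}$.
\end{itemize}

\smallskip
\emph{Step 2: matching the coboundary.}
The class of $u$ in $\Ho^2(K,T^\ssc)$ is trivial at every place $v$. For
$v\in\Sigma$ this is Fact \ref{f:tori}(a), and for the other finite places it
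holds by the choice of $\Sigma$. For real $v$ we have
$\loc_vu=\partial t^{(v)}$, and for complex $v$ there is nothing to check. By
Fact \ref{f:tori}(b), we have $u=\partial t'$ for some cochain $t'$ of $T^\ssc$.
(The condition $t'_1=1$ is automatic, as $t'_1=u_{1,1}$.)

\smallskip
\emph{Step 3: matching the real places.}
For real $v$, the cochain $t^{(v)}\cdot(\loc_vt')^{-1}$ is a cocycle of
$T^\ssc_{K_v}$. By Fact \ref{f:tori}(c), there is a cocycle $e$ of $T^\ssc$
whose localizations are cohomologous to these cocycles in the tori
$T^\ssc_{K_v}$. Put $t=et'$. Then $\partial t=u=\partial x$, and
$\loc_vt\sim t^{(v)}\sim\loc_vx$ for all real $v$. By Lemma \ref{l:HP} we have
$t\sim x$, as required.
\end{proof}

\section{Construction and uniqueness of the power operation}\label{s:construction}

In this section $K$ is $\R$ or a number field, and $L$ is a finite extension of
$K$. Thus $L$ is $\R$, $\C$ or a number field. Propositions \ref{p:powers} and
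\ref{p:toral} hold over $L$, trivially so if $L=\C$.

\begin{construction}\label{c:power}
Let $G$ be a reductive $L$-group, let $\xi\in\Ho^1(L,G)$, and let $n\in\Z$. By
Proposition \ref{p:toral} we can write $\xi=[a]$ with $a$ toral. We put
\[
\xi^{\di n}=[a^n].
\]
By Proposition \ref{p:powers}, this class does not depend on the choice of $a$.
\end{construction}

\begin{proof}[Proof of Theorem \ref{t:main}]
Construction \ref{c:power} satisfies (i) by the definition of the group law on
the cohomology of a torus. It satisfies (ii) because $a^m$ is toral and
$(a^m)^n=a^{mn}$. For (iii), note that $\varphi$ maps a subtorus onto a
subtorus, so $\varphi\circ a$ is toral, and that
$(\varphi\circ a)^n=\varphi\circ a^n$. For (iv), note that the restriction of
$a$ to $L'$ is toral, and that restriction commutes with pointwise powers.

Now fix $L$ and $n$, and let $P_G\colon\Ho^1(L,G)\to\Ho^1(L,G)$ be any family of
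maps satisfying (i) and (iii). Let $\xi=[a]$, where $a$ takes values in a torus
$j\colon T\hookrightarrow G$, and let $\alpha$ be the class of $a$ in
$\Ho^1(L,T)$. Then
\[
P_G(\xi)=j_*\bigl(P_T(\alpha)\bigr)=j_*(\alpha^n)=[a^n]=\xi^{\di n}. \qedhere
\]
\end{proof}

By uniqueness, the operation just constructed is the one of \cite{BR}.

\section{Example: a field without a power operation}\label{s:example}

In this section we prove Theorem \ref{t:nonex}. As recalled in the introduction
of \cite{BR}, the Brauer classes of index dividing $p$ form a set that is stable
under multiplication by integers, but in general not under addition. We use a
translate of this set, which loses the first property as well. The device of
enlarging $\Gm$ to $R_{L/K}\Gm$ in order to lift a cohomology class is borrowed
from the theory of $z$-extensions; cf.\ \cite[Section 1]{Ko}. We write Brauer
groups additively.

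Let $K=\C(s_1,t_1,s_2,t_2)$, let $p$ be a prime, and let $\zeta$ be a primitive
$p$-th root of unity. We denote by $(s,t)_\zeta$ the symbol algebra with
generators $X,Y$ and relations $X^p=s$, $Y^p=t$, $YX=\zeta XY$; see \cite{GS}.
Put $A=(s_1,t_1)_\zeta$ and $B=(s_2,t_2)_\zeta$. The following lemma is
classical.

\begin{lemma}\label{l:index}
If $i$ and $j$ are prime to $p$, then the class $i[A]+j[B]$ has index $p^2$.
\end{lemma}

\begin{proof}
Choose $p$-th roots of unity $\omega_1,\omega_2$ with
$\omega_1^i=\omega_2^j=\zeta$. The class $i[A]$ is represented by
$(s_1^i,t_1)_\zeta$. This algebra is isomorphic to $(s_1,t_1)_{\omega_1}$, as
one sees by taking $X^i$ and $Y$ as generators of the latter. The same applies
to $j[B]$, so our class is represented by
$E=(s_1,t_1)_{\omega_1}\otimes_K(s_2,t_2)_{\omega_2}$.

The algebra $E$ is a central localization of the skew polynomial ring over $\C$
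in $X_1,Y_1,X_2,Y_2$, in which $Y_kX_k=\omega_kX_kY_k$ and all other pairs of
variables commute. Comparing leading monomials shows that this ring has no zero
divisors. Hence $E$ is a division algebra, and its degree is $p^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:nonex}]
Suppose that maps $\di n$ satisfying (i) and (iii) exist. For any homomorphism
$\varphi\colon G\to D$ from a reductive group to a torus, we then have
$\varphi_*(\xi)^n=\varphi_*(\xi^{\di n})$. Thus the image of $\varphi_*$ in
$\Ho^1(K,D)$ is stable under $n$-th powers. We construct $\varphi$ for which
this fails.

Choose a prime $p$ not dividing $n(n-1)$, and let $A$ and $B$ be as above. Let
$L/K$ be a finite extension splitting both. Put
\[
R=R_{L/K}\Gm,\qquad D=R/\Gm,\qquad G=(\GL_1(A)\times R)/\Gm,
\]
where in the last quotient $\Gm$ is embedded diagonally. Let
$\varphi\colon G\to D$ be the projection.

By Hilbert's Theorem 90 and Shapiro's lemma, the connecting homomorphism
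identifies $\Ho^1(K,D)$ with $\Br(L/K)=\ker[\Br(K)\to\Br(L)]$. The set
$\Ho^1(K,\PGL_1(A))$ classifies central simple $K$-algebras $C$ of degree $p$,
and its connecting map to $\Br(K)$ is $C\mapsto[C]-[A]$; see
\cite[Section 4.4]{GS} and \cite[I.5.7, Proposition 44]{Se}. The central
extension
\[
1\to\Gm\to G\to\PGL_1(A)\times D\to1
\]
is the push-out of the extension $\GL_1(A)\times R$ along the map
$\Gm\times\Gm\to\Gm$, $(\lambda,\mu)\mapsto\lambda\mu^{-1}$. Its connecting map
is therefore $(C,\beta)\mapsto[C]-[A]-\beta$. By exactness
\cite[I.5.7, Proposition 43]{Se}, the image of $\varphi_*$ is
\[
\bigl\{\beta\in\Br(L/K)\ \big|\ \text{the index of $[A]+\beta$ divides $p$}\bigr\}.
\]
This set contains $\beta=[B]-[A]$. It does not contain $n\beta$, because
$[A]+n\beta=(1-n)[A]+n[B]$ has index $p^2$ by Lemma \ref{l:index}. This is the
desired contradiction.
\end{proof}

\begin{remark}
Gille's example \cite[Appendix B]{BR} gives information that ours does not. It
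shows that the analogue of Proposition \ref{p:powers} can fail for a simply
connected group over a field of cohomological dimension $3$.
\end{remark}

\end{document}
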